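\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tl}{\mathsf{L}}
\newcommand{\tr}{\mathsf{R}}

\begin{document}

\title{Parallel complexity of word problems for mapping class groups and HNN-extensions of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Parallel complexity of word problems for mapping class groups}
\institute{}
\maketitle

\begin{abstract}
It is shown that the word problem for the mapping class group of every orientable surface of finite type
belongs to $\TC^1$, and hence to $\NC^2$ and to $\mathsf{DSPACE}(\log^2 n)$. The same bound holds for
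determining the Nielsen--Thurston type of a mapping class. It also holds for the word problem in HNN-extensions of
closed surface groups along any finite number of automorphisms. The main step is a structural result: a mapping
class of word length $n$ acts on multicurves by a piecewise linear map that has only polynomially many
linear pieces.
\end{abstract}

\keywords{word problems \and mapping class groups \and HNN-extensions \and parallel complexity}

\section{Introduction}

The {\em word problem} for a finitely generated group asks whether a given product of generators is trivial.
Dehn formulated it in 1911 \cite{Dehn11} and solved it one year later for fundamental groups of closed
orientable surfaces \cite{Dehn12}. Polynomial time algorithms are now available for many classes of groups,
and one would like to know which of these word problems can be solved efficiently in parallel, i.e., belong to $\NC$.
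The answer is positive for
\begin{itemize}
\item linear groups, where logarithmic space suffices \cite{LiZa77,Sim79},
\item hyperbolic groups, whose word problems belong to $\mathsf{LogCFL}$ \cite{Loh05}, and
\item the Baumslag group, despite its non-elementary Dehn function \cite{MaWe21}.
\end{itemize}

Much less is known for groups that are built from automorphisms. Examples are the group $\Aut(H)$ and the HNN-extensions
\begin{equation}\label{eq-hnn}
\langle H, t_1, \ldots, t_k \mid t_i^{-1} a t_i = \varphi_i(a) \; (a \in H,\ 1 \le i \le k) \rangle
\end{equation}
with $\varphi_i \in \Aut(H)$. A product of $n$ automorphisms can send a generator to a word of exponential length.
The standard remedy is to store such words as straight-line programs and to solve the {\em compressed word problem} for $H$.
This gives polynomial time algorithms for automorphism groups of free groups \cite{Sch08} and of hyperbolic groups \cite{HLS19},
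for ascending HNN-extensions of hyperbolic groups \cite{Loh21}, and for HNN-extensions of free groups whose associated subgroups are equal,
normal and of finite index \cite{ShUs25}. In \cite{Loh21}, Lohrey also uses compression for HNN-extensions of hyperbolic groups with cyclic associated subgroups and asks
whether polynomial time can be improved to $\NC$ in that case. Reductions to the compressed word problem cannot give improvements of this kind
unless $\NC = \mathsf{P}$, because that problem is $\mathsf{P}$-complete as soon as $H$ contains a free group of rank two \cite{Loh06}.

This paper treats the case where $H$ is a surface group. Then $\Aut(H)$ is a {\em mapping class group}.
Mosher proved that mapping class groups are automatic \cite{Mos95}, so their word problems can be solved in quadratic time.
Dynnikov \cite{Dyn22} gave a quadratic algorithm that works with coordinates of curves, and Bell and Schleimer \cite{BeSc25} reached quasi-linear time.
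All these algorithms are sequential. Braid groups \cite{Big01,Kra02} and the mapping class group of the closed surface of genus two \cite{BiBu01} are linear, and so their word
problems are in logspace. For genus at least three we know of no faithful linear representation, and of no earlier algorithm that works in polylogarithmic
parallel time or in polylogarithmic space.

Our main result states that the word problem for the mapping class group of every orientable surface of finite type, closed or not,
belongs to $\TC^1 \subseteq \NC^2$ (Theorem~\ref{thm-main}). Within the same bound one can decide whether a mapping class is periodic,
reducible or pseudo-Anosov (Corollary~\ref{coro-NT}). This problem was known to be solvable in polynomial time \cite{BeWe16}.
It also follows that the word problem for \eqref{eq-hnn} is in $\TC^1$ if $H$ is a closed surface group (Corollary~\ref{coro-hnn}).

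We use the classical action of a mapping class on coordinates of multicurves. This action is piecewise linear and takes place in a fixed dimension.
Matrix products are easy to parallelize, but here the matrix that a generator applies depends on the output of all earlier generators.
For a word of length $n$, the evident bound on the number of linear pieces is exponential in $n$. Bell's $\mathsf{NP}$-algorithm for reducibility \cite{Bell14}
guesses the right piece. We prove that there are in fact only $n^{O(1)}$ pieces (Theorem~\ref{thm-pieces}). One can therefore write down the entire piecewise linear map
and compose such maps along a balanced tree.

The proof of Theorem~\ref{thm-pieces} borrows three ideas. Intersection numbers are expressed by the tropical version of the trace formula in shear coordinates; see Fock and Goncharov \cite{FoGo07}.
The walls between the linear pieces are then described by certain words, which we call bricks. This is an elementary case of the relation between stable modules and
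polytopes of submodules \cite{King94,BKT14}. Finally, we count bricks by an argument in the spirit of string attractors \cite{KePr18} and of the comparison between Lyndon and Lempel--Ziv
factorizations \cite{KKNPS17}. We include proofs of all three steps.

\section{Groups and surfaces}

For integers $i \le k$ we write $[i:k] = \{i, i+1, \ldots, k\}$. If $W = (w_j)$ is a sequence of letters, then $W[i:k] = w_i \cdots w_k$ is a {\em factor} of $W$.
This factor has {\em period} $p \geq 1$ if $w_j = w_{j+p}$ for $i \le j \le k-p$. A {\em rational cone} is a subset of $\R^d$ that is defined by finitely many
inequalities $\psi(x) \ge 0$, where each $\psi$ is a linear form with rational coefficients. Logarithms have base two.

\paragraph{\bf Complexity classes.}
The class $\TC^i$ is defined by logspace-uniform circuits of polynomial size and depth $O(\log^i n)$ with Boolean gates and majority gates of unbounded fan-in.
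We use this notation also for functions. We have $\mathsf{L} \subseteq \TC^1 \subseteq \NC^2 \subseteq \mathsf{DSPACE}(\log^2 n)$.
Counting, as well as addition, multiplication, comparison and division by a constant for binary integers, is in $\TC^0$; see \cite{Vol99}.
The property of having a word problem in $\TC^1$ does not depend on the finite generating set. It passes to finitely generated subgroups and to direct products.

\paragraph{\bf Mapping class groups.}
We refer to \cite{FaMa12} for background. Let $S$ be a connected oriented surface that is obtained from a closed surface by removing finitely many points (possibly none).
Let $\Mod(S)$ be the group of isotopy classes of homeomorphisms of $S$. We allow homeomorphisms that reverse the orientation, so the usual mapping class group has index two in $\Mod(S)$.
For a sphere with at most three punctures $\Mod(S)$ is finite, and for the closed torus it is $\mathsf{GL}_2(\Z)$. We exclude these cases until Theorem~\ref{thm-main}.
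The surface $S$ and a finite symmetric generating set of $\Mod(S)$ are fixed, and all implied constants may depend on them. The {\em length} of a mapping class is its word length.

A {\em curve} is the isotopy class of a simple closed curve that bounds neither a disc nor a once-punctured disc. A {\em multicurve} is a finite multiset of pairwise disjoint curves.
The geometric intersection number of a multicurve $\mu$ and a curve $a$ is denoted by $i(\mu,a)$. Fix a complete hyperbolic metric of finite area on $S$. We need the following standard facts.
\begin{enumerate}[(F1)]
\item $\Mod(S)$ has a torsion-free normal subgroup of finite index. The mapping classes that fix every curve form a finite group \cite{FaMa12}.
\item There are curves $c_1, \ldots, c_r$ such that every multicurve $\mu$ is determined by the numbers $i(\mu,c_1), \ldots, i(\mu,c_r)$ \cite{FLP12}.
\item Every curve contains a unique simple closed geodesic, and these geodesics realize all intersection numbers \cite{FaMa12}.
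\item The union of all simple closed geodesics is nowhere dense in $S$ \cite{BiSe85}.
\end{enumerate}
We also use the stability of quasigeodesics in hyperbolic spaces and the local-to-global principle for quasigeodesics \cite[Chapter~3]{CDP90}.

\subsection{Normal coordinates and intersection numbers}

If $S$ has punctures, let $S^\circ = S$ and let $\Delta$ be an ideal triangulation of $S$ with geodesic edges.
If $S$ is closed, use (F4) to choose a point $o$ that has positive distance from the union of all simple closed geodesics. Let $S^\circ = S \setminus \{o\}$ and let $\Delta$
be a geodesic triangulation whose only vertex is $o$. One obtains $\Delta$ by subdividing the Delaunay decomposition of $(S,o)$.
In the closed case we fix two constants $R, \eta > 0$ with the following properties.
\begin{itemize}
\item The lifts of the triangles to $\Hyp$ have diameter at most $R$.
\item Every simple closed geodesic has distance at least $\eta$ from $o$, and it travels at least distance $\eta$ between two consecutive crossings with edges.
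\end{itemize}

Let $E$ be the set of edges of $\Delta$. We always realize a curve by its geodesic, and a multicurve by parallel copies that are very close to the geodesics.
These representatives are {\em normal}: inside a triangle they consist of arcs that join two different sides.
The {\em normal coordinates} $x(\mu) \in \Z^E$ of a multicurve $\mu$ count its crossings with the edges.

Let $\Sigma$ be the set of all pairs that consist of a triangle and one of its three sides. Consider an oriented normal curve that crosses edges $m$ times.
Its {\em code} is the sequence $W = (w_j)_{j \in \Z}$ over $\Sigma$, with $w_{j+m} = w_j$, that lists the sides through which the curve enters the successive triangles.
We put $\tau_j = \tl$ if the $j$-th and the $(j+1)$-th crossed edge share their left endpoint in the triangle between them, and $\tau_j = \tr$ otherwise. Note that
\begin{equation}\label{eq-turn}
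\text{any two of } w_j,\ \tau_j,\ w_{j+1} \text{ determine the third.}
\end{equation}

\begin{lemma}\label{lem-cones}
There is a finite union $X \subseteq \R^E$ of rational cones such that $x(\mu) \in X$ for every multicurve $\mu$, and every point of $X \cap (2\Z)^E$ has the form $x(\mu)$.
\end{lemma}

\begin{proof}
A non-negative vector $x \in (2\Z)^E$ that satisfies the triangle inequalities in every triangle describes a unique system of disjoint normal closed curves in $S^\circ$.
The number of arcs that cut off a given corner is a linear form in $x$ with coefficients in $\frac12\Z$. We call it a {\em corner number}.
If $S$ has punctures, then $x$ has the form $x(\mu)$ if and only if no component encircles a puncture. This means that at every puncture some corner number vanishes, and the lemma follows.

Now let $S$ be closed. For a large constant $N$, call a word in $\Sigma^N$ {\em allowed} if it is a factor of the code of some oriented simple closed geodesic.
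In each triangle, the arcs at a given corner occupy an interval on each of the two sides, and the endpoints of these intervals are linear in $x$.
Hence the number of strands that read a given word has the form $\max\{0, \min_i \psi_i(x) - \max_i \psi'_i(x)\}$ for rational linear forms $\psi_i, \psi'_i$.
Let $X$ be the set of all $x \geq 0$ that satisfy the triangle inequalities and for which these functions vanish for all words in $\Sigma^N$ that are not allowed.
This is a finite union of rational cones, and it contains every $x(\mu)$.

It remains to show that a simple normal closed curve $b$, all of whose factors of length $N$ are allowed, has the same code as a simple closed geodesic.
Let $(T_j)_{j \in \Z}$ be the triangles in $\Hyp$ that are crossed by a lift of $b$. Any $N$ consecutive ones are crossed in this order by a lift of a simple closed geodesic.
So the centres of the $T_j$ form an $N$-local quasigeodesic whose constants depend only on $R$ and $\eta$.
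For large $N$ it is a quasigeodesic, and it stays within distance $R'$ of a geodesic line $L$, where $R'$ does not depend on $N$.

Let $e$ be the edge through which $T_j$ is entered. Let $L'$ be a lift of a simple closed geodesic that crosses the $N$ triangles centred at $T_j$.
Then $L'$ stays within distance $R+R'$ of $L$ for a length $\Omega(N)$ on both sides of $e$. For large $N$ the two lines are therefore $\eta/2$-close in the $2R$-neighbourhood of $e$.
The endpoints of $e$ lie on opposite sides of $L'$, at distance at least $\eta$ from it. Hence they lie on opposite sides of $L$, and $L$ crosses $e$.
As the triangles are convex, $L$ crosses exactly the sequence $(T_j)$. The line $L$ is invariant under the deck transformation that corresponds to $b$.
So it projects to the geodesic that is isotopic to $b$ in $S$, and this geodesic is simple.
\qed
\end{proof}

Let $a$ be a curve. We orient it arbitrarily and define $W$, $m$ and $\tau_j$ as above. A sign vector $s \in \{-1,1\}^{\Z/m\Z}$ is {\em admissible} if
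$s_j \ge s_{j+1}$ whenever $\tau_j = \tl$, and $s_j \le s_{j+1}$ whenever $\tau_j = \tr$. For $z \in \R^\Sigma$ we define
\begin{equation}\label{eq-F}
F_a(z) = \max \Big\{ \sum_{j=1}^m s_j z_{w_j} \;\Big|\; s \text{ is admissible} \Big\}.
\end{equation}

\begin{lemma}[c.f.~\cite{FoGo07}]\label{lem-formula}
There is a linear map $Z \colon \R^E \to \R^\Sigma$ with entries in $\frac12\Z$ such that $i(\mu,a) = F_a(Z\,x(\mu))$ for all multicurves $\mu$ and all curves $a$.
\end{lemma}

\begin{proof}
Consider the tree that is dual to the preimage of $\mu$ in the universal cover of $S^\circ$, with edges of length one.
A lifted edge of $\Delta$ gives a segment in this tree. A lifted triangle gives a tripod whose legs have the corner numbers as their lengths.
Let $\sigma_j$ be the segment of the $j$-th edge that is crossed by a lift of $a$, oriented from left to right.
Choose points $y_j \in \sigma_j$ such that the deck transformation of $a$ sends $y_j$ to $y_{j+m}$. Then
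\begin{equation}\label{eq-min}
i(\mu,a) = \min \sum_{j=1}^m d(y_j,y_{j+1}),
\end{equation}
where the minimum is over all such choices. Indeed, the sum is at least the translation length of $a$ on the tree. This is the least number of crossings of $\mu$ with a loop homotopic to $a$ in $S^\circ$,
so it is at least $i(\mu,a)$. By (F3), the geodesic $a$ itself provides points for which the sum is at most $i(\mu,a)$.

The segment $\sigma_j$ contains the centres of the tripods before and after the $j$-th crossing. Let $v_j$ be the signed position of $y_j$ relative to the first centre.
Its position relative to the second centre is $v_j + z_{w_j}$, where $z_{w_j}$ is a difference of two corner numbers that are determined by the letter $w_j$. This defines $z = Z\,x(\mu)$.

Put $u = v_j + z_{w_j}$ and $u' = v_{j+1}$. If $\tau_j = \tl$, then $\sigma_j$ and $\sigma_{j+1}$ share the left leg of their tripod, and so
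\[
d(y_j,y_{j+1}) = \max\{u-u',\, u'-u,\, u+u'\} = \max_{-1 \le \theta' \le \theta \le 1} (\theta u - \theta' u').
\]
If $\tau_j = \tr$, the same formula holds with the constraint $-1 \le \theta \le \theta' \le 1$. Allowing arbitrary real values for the $v_j$ amounts to extending all legs to rays.
This does not change the minimum in \eqref{eq-min}, because the retraction onto a finite tripod does not increase distances. Thus
\[
i(\mu,a) = \min_{v \in \R^m} \; \max_{(\theta_j,\theta'_j)_j} \; \sum_{j=1}^m \big(\theta_j (v_j + z_{w_j}) - \theta'_j v_{j+1}\big),
\]
with indices modulo $m$. By linear programming duality we may exchange minimum and maximum. The minimum over $v$ is $-\infty$ unless $\theta'_j = \theta_{j+1}$ for all $j$.
Hence $i(\mu,a)$ is the maximum of $\sum_j \theta_j z_{w_j}$ over all $\theta \in [-1,1]^m$ that satisfy the inequalities in the definition of admissibility.
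Such a $\theta$ is the average of the admissible vectors $(\mathrm{sign}(\theta_j - t))_j$, where $t$ is uniformly distributed in $[-1,1]$. So the maximum is attained at an admissible sign vector.
\qed
\end{proof}
From now on we write $f_a(x) = F_a(Zx)$ for $x \in \R^E$.

\section{The number of linear pieces}

The maximum in \eqref{eq-F} ranges over up to $2^m$ sign vectors, and $m$ can be exponential in the length of a mapping class. We show that very few of these vectors are needed.

\begin{theorem}\label{thm-pieces}
Fix a curve $c$. If $\alpha \in \Mod(S)$ has length at most $n$, where $n \geq 2$, then $f_{\alpha(c)}$ is the maximum of $O(n^{4|\Sigma|})$ linear forms.
Their coefficients lie in $\frac12\Z$ and have absolute value $2^{O(n)}$.
\end{theorem}

Throughout this section, $a$ is a curve with code $W$ and $m$ crossings. For a word $V \in \Sigma^*$ and $z \in \R^\Sigma$, let $z(V)$ be the sum of the $z_w$ over the letters $w$ of $V$, counted with multiplicity.
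A subinterval $[j:j']$ of $[i:k]$ is
\begin{itemize}
\item a {\em top} of $[i:k]$ if ($j=i$ or $\tau_{j-1} = \tr$) and ($j'=k$ or $\tau_{j'} = \tl$),
\item a {\em bottom} of $[i:k]$ if ($j=i$ or $\tau_{j-1} = \tl$) and ($j'=k$ or $\tau_{j'} = \tr$).
\end{itemize}
The factor $W[i:k]$ is a {\em brick} if its length is less than $m$ and no top $J \neq [i:k]$ carries the same word as a bottom $J' \neq [i:k]$.
By \eqref{eq-turn}, this property depends only on the word $W[i:k]$ and not on its position.

\begin{lemma}\label{lem-walls}
Suppose that $B$ different words occur as bricks in $W$. Then $F_a$ is the maximum of at most $(B+2)^{|\Sigma|}$ of the linear forms in \eqref{eq-F}.
\end{lemma}

\begin{proof}
Let $z$ be a point at which two different admissible vectors are optimal in \eqref{eq-F}. We show that $z(V) = 0$, where $V$ is a brick or $V = W[1:m]$.

The componentwise minimum and maximum of two admissible vectors are admissible, and their values have the same sum as the values of the original vectors.
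So there are optimal vectors $s \le s'$ with $s \ne s'$. Choose them such that the set $D \subseteq \Z/m\Z$ on which they differ is as small as possible.
If $D = \Z/m\Z$, then $z(W[1:m]) = 0$. Otherwise let $[i:k]$ be a maximal run of consecutive positions in $D$. Its length is less than $m$.

Let $J$ be a top of $[i:k]$, and change $s$ to $+1$ on $J$. The result is admissible. At an end of $J$ that lies inside $[i:k]$ this is the definition of a top.
At an end of $[i:k]$, the two signs concerned agree with those of $s'$. Since $s$ is optimal, we get $z(W[J]) \le 0$.
Similarly, we can change $s'$ to $-1$ on a bottom $J'$, and we get $z(W[J']) \ge 0$. The interval $[i:k]$ is both a top and a bottom, so $z(W[i:k]) = 0$.
For a top $J \ne [i:k]$ we have $z(W[J]) < 0$, since equality would contradict the minimality of $D$. Hence $W[i:k]$ is a brick.

The equations $z(V) = 0$ define at most $B+1$ hyperplanes in $\R^\Sigma$. They cut this space into at most $(B+2)^{|\Sigma|}$ open chambers.
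On a chamber the optimal vector is unique, hence locally constant, hence constant. The maximum of the corresponding linear forms agrees with $F_a$ on a dense set, and therefore everywhere.
\qed
\end{proof}

To count the bricks we use two properties of $W$. The first one comes from the simplicity of $a$.

\begin{lemma}\label{lem-anchors}
There is a set of at most $D_0 = 2|\Sigma|$ residues modulo $m$, called {\em anchors}, such that every factor of $W$ has an occurrence that contains a position congruent to an anchor.
In particular, $W$ has at most $D_0 \ell$ different factors of length $\ell$.
\end{lemma}

\begin{proof}
The residues $j$ with $w_j = w$ correspond to distinct points on one edge. Order them from left to right. Fix a two-letter factor $ww'$.
The arcs of $a$ at a corner are nested. So the residues $j$ with $w_jw_{j+1} = ww'$ form an interval in the order for $w$, and $j \mapsto j+1$ maps them monotonically onto an interval in the order for $w'$.
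We declare the leftmost of these residues to be an anchor. There are at most $2|\Sigma|$ two-letter factors.

If $j$ is not an anchor, then it has a left neighbour $j'$, we have $w_{j'+1} = w_{j+1}$, and $j'+1$ is the left neighbour of $j+1$.
By induction, an occurrence of a factor that avoids all anchors has another occurrence of the same factor immediately to its left.
So the occurrence whose first position is leftmost contains an anchor.
\qed
\end{proof}

The second property says that a short mapping class cannot create high powers. It is a form of the well-known fact that a generator changes the twisting around any curve only by a bounded amount.

\begin{lemma}\label{lem-exponent}
Fix a curve $c$. Let $a = \alpha(c)$, where $\alpha$ has length at most $n$ and $n \geq 1$. Then $m \le 2^{O(n)}$. Moreover, there is an integer $1 \le K \le O(n)$ such that
every factor of $W$ of length $\ell < m$ and with period $p$ satisfies $\ell \le Kp$.
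\end{lemma}

\begin{proof}
Let $Y = \Hyp$ if $S$ is closed. Otherwise let $Y$ be the tree dual to the lifted triangulation, and put $R = 0$. The group $H = \pi_1(S)$ acts freely and cocompactly on $Y$.
There is an $\varepsilon > 0$ such that every $g \in H \setminus \{1\}$ moves all points by at least $\varepsilon$. Let $L_g$ be the axis of $g$, let $|g|$ be its translation length, and let $\pr_g \colon Y \to L_g$ be the nearest point projection.
This projection does not increase distances. We identify curves with elements of $H$. Since $a$ is simple, the stabilizer of $L_a$ is $\langle a \rangle$.

Each generator of $\Mod(S)$ is represented by an automorphism $\varphi$ of $H$, and there is a quasi-isometry $f$ of $Y$ with $f(gy) = \varphi(g) f(y)$.
So a generator increases translation lengths by at most a constant factor. We have $m = |a|$ in the punctured case and $m \le |a|/\eta$ in the closed case. This gives $m \le 2^{O(n)}$.
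Now define
\[
\omega(a) = \sup \big\{ \diam(\pr_g(L_a)) / |g| \;\big|\; g \in H \setminus \langle a \rangle \big\}.
\]

\noindent{\em Step 1: $\omega(c)$ is finite.} Suppose that $\diam(\pr_g(L_c))$ exceeds $|g|+|c|$ by a sufficiently large constant.
Then $L_g$ and $L_c$ are very close along a segment of length more than $|g|+|c|$, and a commutator of $g^{\pm 1}$ and $c^{\pm 1}$ moves some point by less than $\varepsilon$.
So $g$ commutes with $c$ and lies in $\langle c \rangle$. As $|g| \ge \varepsilon$, this bounds $\omega(c)$.

\medskip\noindent{\em Step 2: a generator changes $\omega$ by at most a constant.}
By the stability of quasigeodesics, there is a constant $C$ such that the following holds for all $g \ne 1$ and $y \in Y$:
the set $f(L_g)$ lies within distance $C$ of $L_{\varphi(g)}$, and $f(\pr_g(y))$ lies within distance $C$ of $\pr_{\varphi(g)}(f(y))$.
Let $k \geq 0$ be an integer with $k|g| < \diam(\pr_g(L_a))$. Since $\pr_g(L_a)$ is connected, there are $y,y' \in L_a$ with $\pr_g(y') = g^k \pr_g(y)$.
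Then the projections of $f(y)$ and $f(y')$ to $L_{\varphi(g)}$ have distance at least $k|\varphi(g)| - 2C$. Hence $\pr_{\varphi(g)}(L_{\varphi(a)})$ has diameter at least $k|\varphi(g)| - 4C$.
This shows $\omega(\varphi(a)) \ge \omega(a) - 1 - 4C/\varepsilon$. The same argument applies to $\varphi^{-1}$. Together with Step~1 we obtain $\omega(\alpha(c)) = O(n)$.

\medskip\noindent{\em Step 3: periodic factors.}
Suppose that $W[j:j+\ell-1]$ has period $p$, where $\ell < m$ and $k = \lfloor \ell/p \rfloor - 1 \ge 1$.
Let $(T_i)_{i \in \Z}$ be the triangles of the universal cover of $S$ that are crossed by the lift of $a$. They are pairwise distinct, and $a$ shifts this sequence by $m$.
Let $g \in H$ send $T_j$ to $T_{j+p}$. Then $g \notin \langle a \rangle$, because $0 < p < m$. By periodicity, $g^k T_j = T_{j+kp}$.
So there is a point $y \in Y$ such that both $y$ and $g^k y$ lie within distance $R$ of $L_a$. This gives $\diam(\pr_g(L_a)) \ge k|g| - 2R$, and hence $k \le \omega(a) + 2R/\varepsilon$.
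Since $\ell < (k+2)p$, the lemma follows.
\qed
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem-count}
Let $K \geq 1$ be an integer such that every factor of $W$ of length $\ell < m$ and with period $p$ satisfies $\ell \le Kp$. Then $O(K^2 \log^2(2m))$ different words occur as bricks in $W$.
\end{lemma}

\begin{proof}
Fix a position $b$. Call $k \ge b$ a {\em right end} if $W[i:k]$ is a brick for some $i \le b$. We show that there are $O(K \log(2m))$ right ends.
The definition of a brick, property \eqref{eq-turn}, the bound on the number of factors and the hypothesis on periods are all invariant under reading $W$ backwards. So the same bound holds for left ends.
By Lemma~\ref{lem-anchors}, every brick has an occurrence that contains one of $D_0$ fixed positions $b$. Hence the lemma will follow.

Divide the right ends $k$ into at most $2|\Sigma|$ classes according to the word $w_k w_{k+1}$. Let $k_1 < \cdots < k_N$ be one class.
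All its members have the same turn $\tau_k$. Exchanging $\tl$ and $\tr$ exchanges tops and bottoms, so we may assume that this turn is $\tr$. We will use the following observation twice.

\medskip\noindent
$(\ast)$ {\em Let $k$ belong to the class, and let $\ell \ge 1$ and $b + \ell \le j < k$. Suppose that $W[j-\ell+1:j+1] = W[k-\ell+1:k+1]$ and $w_{j-\ell} \ne w_{k-\ell}$. Then $\tau_{j-\ell} = \tr$ and $\tau_{k-\ell} = \tl$.}

\medskip\noindent
Indeed, these two turns are different by \eqref{eq-turn}. Suppose that $\tau_{j-\ell} = \tl$ and $\tau_{k-\ell} = \tr$. Let $W[i:k]$ be a brick with $i \le b$.
Since $\tau_j = \tau_k = \tr$, the interval $[j-\ell+1:j]$ is a bottom of $[i:k]$. The interval $[k-\ell+1:k]$ is a top. Both are proper subintervals and they carry the same word, which is a contradiction.

For $1 \le t < N$ let $d_t = k_{t+1} - k_t$. Let $\ell_t \ge 1$ be the length of the longest common suffix of $W[b:k_t]$ and $W[b:k_{t+1}]$.
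The factor $W[k_t-\ell_t+1:k_{t+1}]$ has period $d_t$ and is shorter than $m$. Therefore
\begin{equation}\label{eq-suffix}
\ell_t + d_t \le K d_t .
\end{equation}

\noindent{\em Case 1: $\ell_t = k_t - b + 1$.} Then \eqref{eq-suffix} gives $k_{t+1} - b + 1 \ge (1+1/K)(k_t - b + 1)$.
The numbers $k_t - b + 1$ increase with $t$ and lie between $1$ and $m$. So this case occurs for at most $K \log m$ values of $t$.

\medskip\noindent{\em Case 2: $\ell_t \le k_t - b$.} Write $\ell = \ell_t$ and let $V_t = W[k_{t+1}-\ell : k_{t+1}+1]$. We claim that $V_t$ does not occur in $W[b:k_t+1]$.

Applying $(\ast)$ to the positions $k_t < k_{t+1}$ gives $\tau_{k_{t+1}-\ell} = \tl$. Suppose that $V_t = W[j-\ell:j+1]$ with $b + \ell \le j \le k_t$.
Then $\tau_{j-\ell} = \tl$ as well. Moreover, $w_{j-\ell} = w_{k_{t+1}-\ell} \ne w_{k_t-\ell}$, and in particular $j < k_t$. The last $\ell+1$ letters of $V_t$ form the word $W[k_t-\ell+1:k_t+1]$.
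So we can apply $(\ast)$ to the positions $j < k_t$, and we get $\tau_{j-\ell} = \tr$. This contradiction proves the claim.

Hence the first occurrence of $V_t$ in $W^+ = w_b w_{b+1} \cdots$ ends at a position $e_t$ with
\begin{equation}\label{eq-first}
k_t + 2 \le e_t \le k_{t+1} + 1 .
\end{equation}
Fix a power of two $h \le m$. List in increasing order all $t$ in Case~2 with $h \le d_t < 2h$, and let $N_h$ be their number. For these $t$ we have $|V_t| = \ell_t + 2 \le 2Kh$ by \eqref{eq-suffix}.
Delete the first $2K+1$ entries of the list, and then keep only every second entry. The remaining $t$ satisfy $k_t \ge b + (2K+1)h$.
By \eqref{eq-first}, their intervals $[e_t : e_t + h - 1]$ are pairwise disjoint.

Consider a window of length $(2K+1)h$ in $W$ that ends in one of these intervals. It lies inside $W^+$, and it contains the first occurrence of $V_t$ in $W^+$.
So it is itself the first occurrence of its word in $W^+$. Hence all these windows carry different words. Lemma~\ref{lem-anchors} now gives
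\[
\tfrac12 (N_h - 2K - 1) \cdot h \le D_0 (2K+1) h ,
\]
i.e., $N_h \le (2D_0+1)(2K+1)$. Summing over the at most $\log(2m)$ values of $h$, and adding the bound from Case~1, we obtain $N = O(K \log(2m))$.
\qed
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm-pieces}.}
For $a = \alpha(c)$, Lemma~\ref{lem-exponent} gives $K = O(n)$ and $\log(2m) = O(n)$. By Lemma~\ref{lem-count} there are $O(n^4)$ bricks.
By Lemma~\ref{lem-walls}, $F_a$ is the maximum of $O(n^{4|\Sigma|})$ linear forms whose coefficients are integers of absolute value at most $m$. It remains to compose these forms with the fixed map $Z$.
\qed

\section{The word problem for mapping class groups}

We now turn Theorem~\ref{thm-pieces} into an algorithm. Let $X$ be the set from Lemma~\ref{lem-cones} and let $c_1, \ldots, c_r$ be the curves from (F2). The map
\[
I = (f_{c_1}, \ldots, f_{c_r}) \colon X \to \R^r
\]
is piecewise linear and commutes with positive scaling. Every rational point of $X$ has a positive multiple of the form $x(\mu)$. So $I$ is injective on rational points, by (F2) and Lemma~\ref{lem-formula}.

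Write $X$ as a finite union of non-zero rational cones $X_u$ ($u \in U$) on each of which $I$ is linear. Parametrize $X_u = B_u(Y_u)$, where $Y_u \subseteq \R^{d_u}$ is a rational cone with non-empty interior and
$B_u$ is an injective matrix with even integer entries. On $Y_u$, the map $I \circ B_u$ agrees with a rational linear map $I_u$. This map is injective, because it is injective on the rational points of an open set.
Let $D_u$ be a rational left inverse of $I_u$. All these data are constants.

For $\alpha \in \Mod(S)$, $u \in U$ and $1 \le j \le r$, let $\Psi_\alpha(u,j)$ be the set of all linear forms on $\R^{d_u}$ that agree with $f_{\alpha(c_j)} \circ B_u$ on some non-empty open subset of $Y_u$.
The family of these sets is the {\em table} of $\alpha$. It depends only on $\alpha$ and not on a word that represents $\alpha$. On $Y_u$ we have
\[
f_{\alpha(c_j)} \circ B_u = \max \Psi_\alpha(u,j) .
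\]
If $\alpha$ has length at most $n$, then by Theorem~\ref{thm-pieces} its table consists of $n^{O(1)}$ forms, and their coefficients are integers with $O(n)$ bits.

\begin{lemma}\label{lem-merge}
The table of $\alpha\beta$ can be computed in $\TC^0$ from the tables of $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Fix $u \in U$ and $1 \le j \le r$. Consider all tuples $(\psi_1, \ldots, \psi_r, u', \psi')$ with $\psi_i \in \Psi_\alpha(u,i)$, $u' \in U$ and $\psi' \in \Psi_\beta(u',j)$.
There are polynomially many, since $r$ is a constant. For such a tuple let $M \colon \R^{d_u} \to \R^r$ be the linear map with components $\psi_1, \ldots, \psi_r$. Let $P$ be the rational cone of all $y \in Y_u$ such that
\begin{enumerate}[(i)]
\item $\psi_i(y) \ge \psi(y)$ for all $1 \le i \le r$ and $\psi \in \Psi_\alpha(u,i)$,
\item $My \in I_{u'}(Y_{u'})$, and
\item $\psi'(D_{u'}My) \ge \psi(D_{u'}My)$ for all $\psi \in \Psi_\beta(u',j)$.
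\end{enumerate}
We claim that these cones cover $Y_u$, and that $f_{\alpha\beta(c_j)} \circ B_u = \psi' D_{u'} M$ on $P$.

By continuity it suffices to consider rational $y \in Y_u$. After scaling we have $B_u y = x(\mu)$ for a multicurve $\mu$. Condition (i) holds for some choice of the $\psi_i$. For every such choice,
\[
My = \big(i(\mu, \alpha(c_i))\big)_i = \big(i(\alpha^{-1}(\mu), c_i)\big)_i = I\big(x(\alpha^{-1}(\mu))\big) .
\]
Thus (ii) holds for some $u'$. For every such $u'$ we get $B_{u'} D_{u'} My = x(\alpha^{-1}(\mu))$, since $I$ is injective on rational points. Condition (iii) holds for some $\psi'$, and for every such $\psi'$ we have
\[
\psi'(D_{u'}My) = i(\alpha^{-1}(\mu), \beta(c_j)) = i(\mu, \alpha\beta(c_j)) .
\]
This proves the claim. Every non-empty open subset of $Y_u$ meets the interior of one of the finitely many cones $P$.
Hence $\Psi_{\alpha\beta}(u,j)$ consists exactly of the forms $\psi' D_{u'} M$ for which $P$ has non-empty interior.

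The cone $P$ is given by polynomially many inequalities in at most $|E|$ variables. Its interior is non-empty if and only if the system remains solvable after we delete the trivial inequalities $0 \ge 0$ and make all others strict.
We decide this by Fourier--Motzkin elimination. One round combines all pairs of inequalities in parallel, using integer multiplication and subtraction. It at most squares the number of inequalities and roughly doubles their bit length.
There are only constantly many rounds, so the test is in $\TC^0$. We run it for all tuples in parallel and compute the forms $\psi' D_{u'} M$, which requires only a division by a constant.
Finally we remove duplicates and pack the remaining forms into a list, using comparison and counting.
\qed
\end{proof}

\begin{lemma}\label{lem-table}
The table of a mapping class can be computed in $\TC^1$ from a word that represents it.
\end{lemma}

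\begin{proof}
The tables of the generators are constants. Multiply the $n$ letters along a balanced binary tree, and apply Lemma~\ref{lem-merge} at every inner node.
Each node represents a mapping class of length at most $n$. By Theorem~\ref{thm-pieces}, its table fits into a number of bits that is bounded by one fixed polynomial in $n$.
So we can place the same $\TC^0$-circuit at every inner node. The result is a logspace-uniform circuit of polynomial size and depth $O(\log n)$.
\qed
\end{proof}

For a surface with boundary, the mapping class group is formed with homeomorphisms and isotopies that fix the boundary pointwise.

\begin{theorem}\label{thm-main}
Let $S$ be a connected orientable surface of finite genus with finitely many punctures and finitely many boundary circles. Then the word problem for the mapping class group of $S$ belongs to $\TC^1$.
In particular, it belongs to $\NC^2$ and to $\mathsf{DSPACE}(\log^2 n)$.
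\end{theorem}

\begin{proof}
If we glue a twice-punctured disc to every boundary circle, then the mapping class group embeds into that of the new surface \cite[Theorem~3.18]{FaMa12}. So we may assume that $S$ has no boundary.
For the surfaces that we excluded in Section~2, the group $\Mod(S)$ is linear and its word problem is in logspace \cite{LiZa77}.

In all other cases, use (F1) to fix a homomorphism $\rho$ from $\Mod(S)$ onto a finite group such that $\ker \rho$ is torsion-free.
We claim that $\alpha = 1$ if and only if $\rho(\alpha) = 1$ and $\alpha$ has the same table as the identity.
Indeed, if the tables agree, then $i(\alpha^{-1}(\mu), c_j) = i(\mu, c_j)$ for all $\mu$ and $j$. So $\alpha$ fixes every curve by (F2), and it has finite order by (F1). If also $\rho(\alpha) = 1$, then $\alpha = 1$.
The converse is clear. The first condition is a regular property of the input word, and the second can be checked in $\TC^1$ by Lemma~\ref{lem-table}.
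\qed
\end{proof}

The table contains more information than is needed for the word problem. Recall that a mapping class is {\em periodic} if it has finite order and {\em reducible} if it fixes a non-empty multicurve.
By the Nielsen--Thurston classification, an orientation-preserving mapping class is pseudo-Anosov if and only if it is neither periodic nor reducible.

\begin{corollary}\label{coro-NT}
Let $S$ be as in Section~2. Given a word that represents an orientation-preserving mapping class $\alpha$ of $S$, one can decide in $\TC^1$ whether $\alpha$ is periodic, whether it is reducible, and whether it is pseudo-Anosov.
\end{corollary}

\begin{proof}
Let $k$ be the order of the image of $\rho$. Then $\alpha$ is periodic if and only if $\alpha^k = 1$.
By (F2), $\alpha$ is reducible if and only if there are $u \in U$ and a non-zero rational $y \in Y_u$ such that $\max_{\psi \in \Psi_\alpha(u,j)} \psi(y) = (I_u y)_j$ for all $j$.
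For each of the polynomially many choices of maximizing forms, this is a system of linear inequalities in constantly many variables. The condition $y \ne 0$ can be written as $\sum_j (I_u y)_j > 0$.
Such a system has a rational solution if and only if it has a real one, and Fourier--Motzkin elimination decides this in $\TC^0$.
\qed
\end{proof}

\section{Application to HNN-extensions and surface bundles}

In this section, a {\em surface group} is the fundamental group of a closed orientable surface of genus at least two.

\begin{theorem}\label{thm-extension}
Let $G$ be a finitely generated group with a normal subgroup $A$ that is a surface group. If the word problem for $G/A$ belongs to $\TC^1$, then so does the word problem for $G$.
\end{theorem}

\begin{proof}
Conjugation on $A$ and the quotient map give a homomorphism $G \to \Aut(A) \times G/A$. Its kernel is the centre of $A$, which is trivial.
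By the Dehn--Nielsen--Baer theorem, $\Aut(A) \cong \Mod(S)$ for a once-punctured surface $S$ \cite[Section~8.1]{FaMa12}.
The proof of Theorem~\ref{thm-main} applies to this group, including its orientation-reversing elements.
\qed
\end{proof}

Surface groups are linear. So the theorem covers the fundamental groups of all bundles over closed orientable surfaces whose fibre is a closed orientable surface of genus at least two.
For HNN-extensions we obtain the following parallel counterpart, for surface groups, of the polynomial time results in \cite{Loh21,ShUs25}.

\begin{corollary}\label{coro-hnn}
Let $H$ be a surface group, let $A$ be a normal subgroup of finite index in $H$, and let $\varphi_1, \ldots, \varphi_k \in \Aut(A)$. Then the word problem for
\[
G = \langle H, t_1, \ldots, t_k \mid t_i^{-1} a t_i = \varphi_i(a) \; (a \in A,\ 1 \le i \le k) \rangle
\]
belongs to $\TC^1$. In particular, this holds for every ascending HNN-extension of $H$.
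\end{corollary}

\begin{proof}
The subgroup $A$ is a surface group, and it is normal in $G$. The quotient $G/A$ is the free product of the finite group $H/A$ with a free group. It is linear, so Theorem~\ref{thm-extension} applies.
For the last statement, note that every injective endomorphism of $H$ is surjective: subgroups of infinite index are free, and proper subgroups of finite index have larger genus.
\qed
\end{proof}

\section{Future work}

If a mapping class group contains a free group of rank two, then its word problem is $\NC^1$-hard \cite{Rob93}. This leaves a gap to the upper bound $\TC^1$. Can the word problem be solved in logspace, as for linear groups?
The degree of the polynomial in Theorem~\ref{thm-pieces} grows with the surface, and we have not tried to optimize it. Our method gives no useful bound when the surface is part of the input.

The other natural case of \eqref{eq-hnn} is that of a free group $H$, and our proof does not cover it. The proof needs an action on a space of fixed dimension with finitely many linear charts, and we do not know a substitute for the
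space of multicurves in this case. Is the word problem for the automorphism group of a free group in $\NC$, or is it $\mathsf{P}$-complete for large rank?

\end{document}
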